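\documentclass[12pt]{article}
\usepackage[a4paper, total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathbf{L}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Complex caustics of Poncelet polygons:\\ winding numbers, discriminants, and Galois groups}
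\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
All caustics of periodic billiard trajectories, real and complex, are classified for every non-circular ellipse and every period. We extend the rotation number to a pair of functions of the complex caustic parameter, and prove that this pair maps the closed upper half-plane homeomorphically onto a triangle. Hence each admissible set of winding numbers belongs to exactly one root of Cayley's condition, up to conjugation, and all roots are simple. For complex pencils of conics we determine all multiple roots: they are the branch points of Chebotarev continua. The discriminant of Cayley's condition is found for every period, including its numerical factor. Finally, we compute the joint Galois group of all periodic caustics. It shows that the caustics of least period $N$ can be expressed by radicals exactly for $N=3,4,6,8,10$.
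\end{abstract}

MSC2020: 14H70, 37C83 (14H52, 12F10, 30C10, 41A10)

Key words: Poncelet polygons, elliptical billiards, complex caustics, Cayley conditions, winding numbers, Pell's equations, Chebotarev's problem, discriminants, Galois groups.

\tableofcontents

\section{Introduction}

Dragovi\'c and Radnovi\'c \cite{DR19a} described periodic billiard trajectories within an ellipse by means of Pell's equations, and used winding numbers to classify their caustics. They proved that given winding numbers belong to at most one confocal ellipse and at most one confocal hyperbola, and deduced the monotonicity of the rotation number \cite[Theorem 3.9, Corollary 3.10]{DR19a}. They also solved Cayley's condition for the periods $3$, $4$, $6$, and computed its discriminant for the periods up to $6$. The factorizations which appeared there were left as experimental facts.

For the period $N$, Cayley's condition is an equation of degree about $N^2/4$ in the parameter $\lambda$ of the caustic. Fewer than $N$ of its roots correspond to real trajectories, and the others are caustics of complex Poncelet polygons. The aim of this paper is to extend the classification to all the roots, for every ellipse and every period. We prove the following.
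\begin{itemize}
\item The rotation number is one component of a homeomorphism from the closed upper half of the $\lambda$-sphere onto a triangle (Theorem \ref{th:rotation}). The roots of Cayley's condition correspond to the lattice points of that triangle, and they are always simple (Theorem \ref{th:winding}). The two results of \cite{DR19a} quoted above are the restrictions of these statements to an interval of the boundary.
\item For an arbitrary complex confocal family, a multiple root can only be the branch point of a certain continuum of minimal capacity. For each period we list all families in which such a root occurs (Theorem \ref{th:multiple}).
\item The discriminant of Cayley's condition is given by one formula for all periods (Theorem~\ref{th:disc}).
\item Once the ratio of the semi-axes and the eccentricity are adjoined, the Galois group of all periodic caustics is a full product of symmetric groups (Theorem \ref{th:galois}). Thus the catalog of solutions by radicals in \cite{DR19a} can be continued by exactly two periods, $8$ and $10$.
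\end{itemize}

Let us place these results among the known ones. For real trajectories, the monotonicity and the range of the rotation number are treated also in \cite{Dui10,CRR11,DR19b,CZ21}. Barth and Michel \cite{BM93} counted Poncelet conics in a general complex pencil. For a given ellipse, Fierobe \cite{Fie21} bounded the number of complex caustics by $N^2/4$ and found it exactly for $N=3,4$.

Our rotation map is a branch of the Betti map of a section of an elliptic surface, and there are general bounds for the critical points of such maps. In our situation, the bound of Ulmer and Urz\'ua \cite[Theorem 1.1]{UU21} leaves room for at most one multiple caustic. The differential equation argument of \cite[Theorem 2.6]{CDMZ22} and \cite[\S4.12]{UV25}, which we reuse, bounds its multiplicity by two. So these two bounds in Theorem \ref{th:multiple} are not new; what is added is the position of the multiple caustic and the list of the cases when it exists. For that we use the link between trees with three ends and torsion points, due to Pakovich \cite{Pak98}, and Schiefermayr's theorem on continua of minimal capacity \cite{Sch14}. To our knowledge, the global injectivity of the rotation map, the formula for the discriminants, and the Galois groups have not been obtained before.

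\subsubsection*{Organization of this paper}
Section \ref{sec:cayley} recalls Cayley's condition and Pell's equations over the complex numbers. Section \ref{sec:rotation} is devoted to the rotation map and the classification of caustics. Multiple caustics are found in Section \ref{sec:multiple}, and discriminants in Section \ref{sec:disc}. The Galois groups are computed in Section \ref{sec:galois}, which ends with the small periods.

\section{Complex caustics and Cayley polynomials}\label{sec:cayley}

\subsection{Confocal families and Cayley's condition}

Let $a$, $b$ be distinct non-zero complex numbers, $t=b/a$, and
$$
\C_\lambda\ :\ \frac{\mathsf x^2}{a-\lambda}+\frac{\mathsf y^2}{b-\lambda}=1,\qquad \E=\C_0 .
$$
We say that $\E$ is \emph{an ellipse} when $a>b>0$. For $\lambda\in\CC\setminus\{0,a,b\}$, consider the elliptic curve
\begin{equation}\label{eq:curve}
y^2=(a-x)(b-x)(\lambda-x),
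\end{equation}
its branch points $Q_\infty$, $Q_a$, $Q_b$, $Q_\lambda$, and its points $Q_0$, $Q_0'$ over $x=0$. We call $\C_\lambda$ \emph{an $N$-periodic caustic} if the complex polygonal lines inscribed in $\E$ and circumscribed about $\C_\lambda$ close after $N$ steps. This happens if and only if
\begin{equation}\label{eq:torsion}
NQ_0\sim NQ_\lambda ,
\end{equation}
see \cite{GH78} and \cite[\S2.2]{DR19a}. The order of $Q_0-Q_\lambda$ is \emph{the least period}, and it is at least $3$.

It is convenient to put
$$
s=\frac1x,\qquad \mu=\frac1\lambda,\qquad (e_1,e_2,e_3)=\Big(0,\frac1a,\frac1b\Big),\qquad R(s)=(s-e_1)(s-e_2)(s-e_3).
$$
The curve becomes $w^2=(s-\mu)R(s)$, with $Q_0$, $Q_0'$ over $s=\infty$. For $N\ge3$, the following notation is used throughout:
$$
\begin{array}{lll}
D=m(m+1),& h=m(m+1), &\quad\text{if } N=2m+1,\\[2pt]
D=m(m+2),& h=m(m-1), &\quad\text{if } N=2m+2.
\end{array}
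$$
With $X=1/(s-\mu)$, consider the expansion
$$
Y=\sqrt{\frac{R(s)}{(s-\mu)^3}}=\prod_{j=1}^3\sqrt{1+(\mu-e_j)X}=1+A_1X+A_2X^2+\cdots .
$$
Cayley's theorem \cite{GH78} states that \eqref{eq:torsion} is equivalent to the vanishing of
\begin{equation}\label{eq:hankel}
\det(A_{i+j})_{i,j=1}^m\quad\text{for } N=2m+1,\qquad
\det(A_{i+j+1})_{i,j=1}^m\quad\text{for } N=2m+2 .
\end{equation}
This determinant is a symmetric homogeneous polynomial of degree $D$ in the three differences $\mu-e_j$. It makes sense for arbitrary $e_j\in\CC$. Its roots in $\mu$ do not depend on the order of the $e_j$, and they move together with the $e_j$ under affine maps of the $s$-plane.

\subsection{Pell's equations}

The next lemma is the complex form of \cite[Theorem 3.1]{DR19a}. We include the proof because we need singular curves as well.

\begin{lemma}\label{lemma:pell}
Let $e_1,e_2,e_3,\mu\in\CC$ be such that the polynomial $(s-\mu)R(s)$ is not a square. For $N=2n$, the determinant \eqref{eq:hankel} vanishes if and only if there are polynomials with
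\begin{equation}\label{eq:pell}
\hat p^2-(s-\mu)R\,\hat q^2=1,\qquad \deg\hat p=n .
\end{equation}
For $N=2m+1$, it vanishes if and only if there are polynomials with
\begin{equation}\label{eq:pell-odd}
(s-\mu)p^2-Rq^2=1,\qquad \deg p=m .
\end{equation}
In the latter case, $\hat p=2(s-\mu)p^2-1=2Rq^2+1$ and $\hat q=2pq$ solve \eqref{eq:pell} with $n=N$.
\end{lemma}

\begin{proof}
The determinant vanishes exactly when there are polynomials $p_*(X)$ and $q_*(X)\ne0$, of degrees at most $\lfloor N/2\rfloor$ and $m-1$, with $p_*-q_*Y=O(X^N)$. Then $p_*^2-q_*^2Y^2$ has degree at most $N$, so it equals $cX^N$. Here $c\neq0$, since $Y$ is not rational. Hence $p_*+q_*Y$ does not vanish at $X=0$, so $p_*(0)=q_*(0)\ne0$. Multiplying by $(s-\mu)^N/c$, we get \eqref{eq:pell} or \eqref{eq:pell-odd}, with the stated degree.

Conversely, either equation gives $p_*^2-q_*^2Y^2=X^N$ with $p_*(0)\neq0$. Choose the sign of $q_*$ so that $q_*(0)=p_*(0)$. Then $p_*-q_*Y=O(X^N)$.
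\end{proof}

We recall the classical solution of Pell's equation on one segment. Let $\ell$ be the affine map taking distinct points $s_1$, $s_2$ to $-1$, $1$. The solutions of $\hat p^2-(s-s_1)(s-s_2)r^2=1$ of degree $n\geq1$ are $\hat p=\pm T_n\circ\ell$, where $T_n$ is the Chebyshev polynomial. The zeros of $r$ are the points where $\ell=\cos(\pi j/n)$, $0<j<n$.

\begin{lemma}\label{lemma:degenerate}
\emph{(a)} The determinant \eqref{eq:hankel} has degree exactly $D$ in $\mu$, with a constant leading coefficient.

\emph{(b)} If $e_1,e_2,e_3$ are not collinear, then none of them is a root.

\emph{(c)} If $N$ is even and $b/a=\sin^2(\pi j/N)$, $0<j<N/2$, then $\mu=1/a$ is a root.
\end{lemma}

\begin{proof}
(a) The coefficient of $\mu^D$ is the value at $e_1=e_2=e_3=0$, $\mu=1$. If it were zero, we would have $\hat p^2-s(s-1)(s\hat q)^2=1$, with $r=s\hat q$ vanishing at an endpoint.

(b), (c) For $\mu=e_i$, the left-hand side of \eqref{eq:pell-odd} vanishes at $e_i$, so that equation has no solutions. Equation \eqref{eq:pell} becomes Pell's equation on the segment joining the other two points, with $r=(s-e_i)\hat q$. It is solvable if and only if $\ell(e_i)=\cos(\pi j/n)$ for some $0<j<n$. Both claims follow.
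\end{proof}

\begin{definition}
\emph{The Cayley polynomial} $F_N(\mu)$ is the determinant \eqref{eq:hankel} divided by its leading coefficient.
\end{definition}

\section{The rotation map and winding numbers}\label{sec:rotation}

\subsection{Critical points of the Betti coordinates}

Fix complex $a$, $b$, and let $\lambda$ vary near a point $\lambda_0\notin\{0,a,b\}$. Let $\Omega_1$, $\Omega_2$ be the periods of $dx/y$ over a basis of cycles $\gamma_1$, $\gamma_2$, and $Z$ the integral of $dx/y$ from a branch point to $Q_0$. \emph{The Betti coordinates} are the real numbers $r=(r_1,r_2)$ defined by
$$
Z=r_1\Omega_1+r_2\Omega_2 .
$$
Other choices of the cycles, the branch point, or the path change $r$ by an invertible affine map. Set
\begin{equation}\label{eq:phi}
\varphi(\lambda)=Z(\lambda)-r_1(\lambda_0)\Omega_1(\lambda)-r_2(\lambda_0)\Omega_2(\lambda).
\end{equation}
A holomorphic differential with purely imaginary periods is zero. Hence there is a unique $c\in\CC$, depending real-analytically on $\mu$, such that all periods of
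$$
\eta=\frac{(s-c)\,ds}{w}
$$
are purely imaginary.

\begin{lemma}\label{lemma:critical}
\emph{(a)} If $c\ne\mu$ at $\lambda_0$, then $dr$ is invertible at $\lambda_0$ and $\varphi$ has a simple zero there.

\emph{(b)} If $c=\mu$ at $\lambda_0$, then $\varphi$ has a zero of order exactly two there.

\emph{(c)} If $\E$ is an ellipse, then $c\neq\mu$ for all $\lambda\notin\{0,a,b\}$.
\end{lemma}

\begin{proof}
At $\lambda_0$ we have $\varphi'(\lambda_0)\,d\lambda=\Omega_1dr_1+\Omega_2dr_2$. So $dr$ is invertible if $\varphi'(\lambda_0)\neq0$, and zero otherwise.

The differential $\eta$ has simple poles at $Q_0$, $Q_0'$, with residues $\pm1$. Write $\oint_{\gamma_j}\eta=2\pi i\beta_j$. The reciprocity law for differentials of the first and third kind gives $2Z\equiv\pm(\beta_2\Omega_1-\beta_1\Omega_2)$ modulo periods. Therefore $2\,dr=\pm(d\beta_2,-d\beta_1)$. Differentiating along a real path with $\dot\mu\neq0$, we get
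\begin{equation}\label{eq:variation}
2\pi i\dot\beta_j=\Big(\frac{\dot\mu}2-\dot c\Big)\oint_{\gamma_j}\frac{ds}{w}+\frac{\dot\mu}{2}(\mu-c)\oint_{\gamma_j}\frac{ds}{(s-\mu)w}.
\end{equation}
The only pole of the last differential is a double one at $Q_\lambda$. If $c\ne\mu$ and $\dot\beta_1=\dot\beta_2=0$, then the combination of differentials in \eqref{eq:variation} is the differential of a function with a single simple pole. No such function exists on an elliptic curve, which proves (a).

If $c=\mu$, then \eqref{eq:variation} exhibits a holomorphic differential with purely imaginary periods. So $\dot\beta_j=0$ and $\varphi'(\lambda_0)=0$. Next, the Picard--Fuchs operator satisfies
$$
L=\partial_\lambda\circ(\lambda-a)(\lambda-b)\,\partial_\lambda+\frac14,\qquad
L\Big(\frac1y\Big)=\frac12\,\partial_x\Big(\frac{y}{(\lambda-x)^2}\Big).
$$
It annihilates the periods. Integrating from $Q_\infty$ to $Q_0$, we get $L\varphi=\pm\sqrt{ab\lambda}/(2\lambda^2)\ne0$. Thus $\varphi$ has no zeros of order three or more, which proves (b).

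For (c), we find a period of $(s-\mu)ds/w=\sqrt{(s-\mu)/R(s)}\,ds$ which is not purely imaginary. If $\mu$ is not real, take twice the integral over $(e_1,e_2)$. There $R>0$, while $\sqrt{s-\mu}$ stays in one open quadrant, so the period lies in an open quadrant. If $\mu$ is real, take twice the integral between the two middle points among $e_1,e_2,e_3,\mu$. There the integrand is real and of constant sign.
\end{proof}

\subsection{The rotation map of an ellipse}

In the rest of this section $a>b>0$, and $\HH$ is the upper half-plane. For $\lambda\in\overline\HH\setminus\{a,b\}$ and real $x$, set
$$
\psi(x)=\frac1{\sqrt{|(a-x)(b-x)|}\,\sqrt{\lambda-x}},
$$
with $\sqrt{\lambda-x}$ in the closed first quadrant. Thus $\psi$ takes values in the closed fourth quadrant. Denote by $J_0$, $J_1$, $J_2$, $J_3$ its integrals over $(-\infty,0)$, $(0,b)$, $(b,a)$, $(a,\infty)$. They are continuous in $\lambda$. Put
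$$
\omega=J_0+J_1,\qquad \omega'=J_3 .
$$
In the lower half of the $x$-plane, $1/y$ has a holomorphic branch with boundary values $\psi$, $\psi$, $-i\psi$, $-\psi$ on the four intervals. Hence $2\omega$, $2\omega'$ form a basis of periods, and Cauchy's theorem gives
\begin{equation}\label{eq:cauchy}
\omega-\omega'=iJ_2 .
\end{equation}

\begin{definition}
\emph{The rotation map} sends $\lambda$ to the pair of real numbers $(\rho,\sigma)$ such that
\begin{equation}\label{eq:rotation}
J_1=\rho\,\omega+\sigma\,\omega' .
\end{equation}
\end{definition}

Up to the factor $\pm2$, these are Betti coordinates. Pushing the paths of integration into the lower half-plane, we continue them analytically across each real $\lambda\notin\{0,a,b\}$.

Let us compute them for real $\lambda$. Write $I(x_1,x_2)=\int_{x_1}^{x_2}|\psi|\,dx$. For $\lambda<b$, relation \eqref{eq:cauchy} gives $\omega'=-iI(\lambda,b)$ and $\omega=I(-\infty,\lambda)+\omega'$. For $\lambda>b$, both $J_1$ and $\omega$ are positive. Therefore:
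\begin{equation}\label{eq:boundary}
\begin{array}{lll}
\rho=0, & \sigma=I(0,b)/I(\lambda,b), &\quad\text{for }\lambda\le0,\\[2pt]
\rho=I(0,\lambda)/I(-\infty,\lambda),\quad & \sigma=1-\rho, &\quad\text{for }0\le\lambda<b,\\[2pt]
\rho=I(0,b)/I(-\infty,b), & \sigma=0, &\quad\text{for }\lambda>b.
\end{array}
\end{equation}
For $0<\lambda<a$, the real part of \eqref{eq:cauchy} reads $I(-\infty,\min\{b,\lambda\})=I(\max\{b,\lambda\},a)$. So on that interval $\rho$ is the usual rotation number, normalized as in \cite{DR19a}.

\begin{theorem}\label{th:rotation}
For every ellipse, the rotation map extends to a homeomorphism of $\overline\HH\cup\{\infty\}$ onto the triangle
$$
\Delta=\{(\rho,\sigma)\mid \rho\ge0,\ \sigma\ge0,\ \rho+\sigma\le1\}.
$$
It is a real-analytic diffeomorphism of $\HH$ onto the interior of $\Delta$. The points $0$, $b$, $a$, $\infty$ are mapped to $(0,1)$, $(1,0)$, $(\theta,0)$, $(0,0)$, where $\theta=\frac2\pi\arcsin\sqrt{b/a}$.
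\end{theorem}

\begin{proof}
\emph{The image of $\HH$.} For $\lambda\in\HH$, the argument of $\psi(x)$ strictly decreases from $0$ to $-\pi/2$ as $x$ increases. Hence
$$
\frac\pi2>\arg(iJ_2)>0>\arg J_0>\arg\omega>\arg J_1>\arg\omega'>-\frac\pi2 .
$$
So $J_1$ lies inside the angle spanned by $\omega$ and $\omega'$, which means that $\rho>0$ and $\sigma>0$. Likewise, $J_0$ lies inside the angle spanned by $\omega$ and $iJ_2$. By \eqref{eq:cauchy} and \eqref{eq:rotation},
$$
J_0=(1-\rho)\omega-\sigma\omega'=(1-\rho-\sigma)\omega+\sigma\cdot iJ_2,
$$
and thus $\rho+\sigma<1$. So $\HH$ is mapped into the interior of $\Delta$. By \eqref{eq:boundary}, the real axis is mapped into its boundary.

\emph{The limit $\lambda\to b$.} Here $J_0$ and $\omega'$ are bounded, while $\re\omega\to+\infty$ by Fatou's lemma. From $(1-\rho)\omega=J_0+\sigma\omega'$ we get $\rho\to1$, and then $\sigma\to0$.

\emph{The limit $\lambda\to\infty$.} Since $\psi$ stays in one quadrant, $\sqrt2\,|J_1|\ge\rho\, I(-\infty,b)+\sigma\, I(a,\infty)$. After multiplication by $|\lambda|^{1/2}$, the left-hand side is bounded, while both integrals on the right tend to infinity by Fatou's lemma. So $\rho,\sigma\to0$.

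\emph{The limit $\lambda\to a$.} The integrals $J_1$ and $\omega$ tend to $\pi\theta/\sqrt{a-b}$ and $\pi/\sqrt{a-b}$. The imaginary part of \eqref{eq:rotation} gives $\sigma\im\omega'\to0$. By Fatou's lemma $\im\omega'\to-\infty$, so $\sigma\to0$. Putting $\lambda=a+\delta e^{i\vartheta}$ and $x=a+\delta u$, we get
$$
0\le\re\omega'\le\frac1{\sqrt{a-b}}\int_0^\infty\re\frac{1}{\sqrt{e^{i\vartheta}-u}}\,\frac{du}{\sqrt u}.
$$
The real part under the integral is at most $|1-u|^{-1/2}$, and it is $O(u^{-3/2})$ at infinity, uniformly in $\vartheta$. So $\re\omega'$ is bounded, $\sigma\omega'\to0$, and $\rho\to\theta$.

\emph{Conclusion.} We have a continuous map of $\overline\HH\cup\{\infty\}$ to $\Delta$, taking the interior to the interior and the boundary to the boundary. By Lemma \ref{lemma:critical}, its differential is invertible except at $0$, $b$, $a$, $\infty$. Hence it is strictly monotone on each of the four arcs between these points. In view of \eqref{eq:boundary} and the values at the endpoints, it is a bijection between the boundaries. On $\HH$ it is a proper local diffeomorphism to the open triangle, so it is a covering, and therefore a diffeomorphism. Finally, a continuous bijection between compact Hausdorff spaces is a homeomorphism.
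\end{proof}

\subsection{Classification of periodic caustics}

Since $Q_\lambda-Q_b\sim Q_\infty-Q_a$, the Abel map takes $Q_\lambda-Q_0$ to $\pm(J_1-\omega')=\pm(\rho\omega-(1-\sigma)\omega')$. So \eqref{eq:torsion} holds if and only if
$$
m_1=N\rho\qquad\text{and}\qquad m_2=N(1-\sigma)
$$
are even integers. We call $(N,m_1,m_2)$ \emph{the winding numbers} of $\lambda$. For real trajectories, $(N,m_1)$ are the winding numbers of \cite{DR19a}.

\begin{theorem}\label{th:winding}
Let $\E$ be any ellipse and $N\geq3$.
\begin{itemize}
\item[(a)] For each pair of even integers $0\le m_1\le m_2\le N$ other than $(0,0)$, $(0,N)$, $(N,N)$, exactly one $\lambda\in\overline\HH$ has the winding numbers $(N,m_1,m_2)$. It satisfies $\lambda<0$ if $m_1=0$, $\ 0<\lambda<b$ if $m_1=m_2$, and $\lambda>b$ if $m_2=N$. Otherwise it is not real.
\item[(b)] The numbers $1/\lambda$ and their conjugates are all the roots of $F_N$. All roots are simple, and exactly $m(m-1)$ of them are not real.
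\item[(c)] There are exactly $D$ complex $N$-periodic caustics, unless $N$ is even and $b/a=\sin^2(\pi j/N)$ for an integer $j$. In that case there are $D-1$ of them.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{th:rotation} and \eqref{eq:boundary}, since the excluded pairs are the vertices of $\Delta$. Each of the values $\lambda\ne a$ obtained in (a) satisfies \eqref{eq:torsion}, so it gives a root of $F_N$. The value $\lambda=a$ is obtained exactly when $N$ and $N\theta$ are even integers. This is the exceptional case in (c), and then $1/a$ is a root by Lemma \ref{lemma:degenerate}(c).

There are $m(m-1)/2$ pairs with $0<m_1<m_2<N$, and each of them gives two conjugate roots. The number of the remaining pairs is $2m$ for odd $N$ and $3m$ for even $N$. In both cases we have found $D$ distinct roots of a polynomial of degree $D$. This proves (b) and (c).
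\end{proof}

\section{Multiple caustics and Chebotarev's problem}\label{sec:multiple}

Now we allow complex $a$, $b$ again. After rescaling, $b=1$ and $(e_1,e_2,e_3)=(0,t,1)$, and we write $F_N(\mu,t)$. On the set $U=\{(\mu,t)\mid t\ne0,1,\ \mu\ne0,t,1\}$ we will also use the coordinates
\begin{equation}\label{eq:coordinates}
\kappa=\frac{a-b}{a-\lambda},\quad \xi=1-\frac\lambda a,\qquad\text{so that}\qquad t=1-\kappa\xi,\quad \mu=\frac{1-\kappa\xi}{1-\xi}.
\end{equation}
They identify $U$ with the set $\kappa\ne0,1$, $\xi\ne0,1,1/\kappa$. The substitution $\tilde x=(a-\lambda)/(a-x)$ takes \eqref{eq:curve} to Legendre's form
\begin{equation}\label{eq:legendre}
\tilde y^2=\tilde x(1-\tilde x)(1-\kappa\tilde x),
\end{equation}
and the points $Q_\infty$, $Q_\lambda$, $Q_0$ to points with $\tilde x=0$, $1$, $\xi$.

We need two known facts about a polynomial $\hat p$ of degree $n$ whose critical values lie in $\{-1,1\}$.
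\begin{itemize}
\item[(T1)] The set $\hat p^{-1}([-1,1])$ is a plane tree with $n$ edges. Its vertices are the zeros of $\hat p^2-1$, and their valencies are the multiplicities. Every plane tree is obtained in this way, and every orientation-preserving isomorphism between two such trees is realized by an affine map. See \cite[\S2.2]{LZ04}.
\item[(T2)] This tree has the least logarithmic capacity among all continua containing the simple zeros of $\hat p^2-1$ \cite[Theorem 2]{Sch14}. The continuum of least capacity containing a given finite set is unique \cite{Gro30}; it is called \emph{the Chebotarev continuum} of that set.
\end{itemize}
By \emph{a tripod} we mean a plane tree made of three paths, its legs, issuing from one vertex, with the free ends labelled $e_1,e_2,e_3$. Up to isomorphism, a tripod is given by the numbers of edges in the three legs and by one of the two cyclic orders of the legs.

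\begin{theorem}\label{th:multiple}
Let $t\in\CC\setminus\{0,1\}$.
\begin{itemize}
\item[(a)] If $\mu$ is a multiple root of some $F_N$, then $t$ is not real, the root is double, and $\mu$ is the branch point of the Chebotarev continuum of $\{e_1,e_2,e_3\}$. In particular, there is at most one such $\mu$ for all periods together.
\item[(b)] The set $\Sigma_N$ of those $t$ for which $F_N$ has a multiple root has exactly $h$ elements. They are the ratios $(e_2-e_1)/(e_3-e_1)$ for the tripods, realized as in \emph{(T1)}, which have $N/2$ edges if $N$ is even, and $N$ edges with an odd number in each leg if $N$ is odd.
\end{itemize}
\end{theorem}

\begin{proof}
If $t$ is real, an affine map and a permutation take $(e_1,e_2,e_3)$ to the triple of an ellipse. The roots are then simple by Theorem \ref{th:winding}. So let $t$ be non-real and $F_N(\mu,t)=0$. By Lemma \ref{lemma:degenerate}(b), $(\mu,t)\in U$.

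Consider \eqref{eq:phi} as a function of both variables near this point, with the rational Betti coordinates frozen. It has the same zero set as $F_N$. Up to a non-vanishing factor, it can be computed with $d\tilde x/\tilde y$ in place of $dx/y$. Then the periods depend only on $\kappa$, so the derivative with respect to $\xi$ is $1/\tilde y\neq0$. Hence $F_N$ is a power of $\varphi$ times a non-vanishing function. The exponent is $1$, because otherwise the discriminant of $F_N$ would vanish on an open set of values of $t$, contrary to Theorem \ref{th:winding}. By Lemma \ref{lemma:critical}, the root $\mu$ is double if $c=\mu$, and simple otherwise.

Let $n=N/2$ for even $N$ and $n=N$ for odd $N$, and let $\hat p$, $\hat q$ solve \eqref{eq:pell}. The function $\hat p+\hat qw$ has the divisor $\pm n(Q_0-Q_0')$, so $\hat p$ is unique up to sign. Its logarithmic differential $\hat p'\,ds/(\hat qw)$ has periods in $2\pi i\ZZ$, so it equals $\pm n\eta$. Thus
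\begin{equation}\label{eq:derivative}
\hat p'=\pm n(s-c)\hat q .
\end{equation}

Suppose that $c=\mu$. Then all critical points of $\hat p$ are zeros of $\hat p^2-1=(s-\mu)R\hat q^2$, and (T1) applies. The vertex $\mu$ is a critical point and has odd valency, which is therefore at least $3$. The vertices of valency $1$ are among $e_1,e_2,e_3$. So the tree is a tripod branching at $\mu$, and (a) follows from (T2).

Conversely, take a tripod with $n$ edges and its polynomial $\hat p$, and denote the branch point by $\mu$. Then \eqref{eq:pell} holds with a polynomial $\hat q$ which has a simple zero at $\mu$, while $\hat p'$ has a double zero there. By \eqref{eq:derivative}, $c=\mu$. Thus $\mu$ is a double root of $F_N$ as soon as it is a root. For even $N$ it always is. For odd $N$, the uniqueness of $\hat p$ shows that \eqref{eq:pell-odd} is solvable if and only if $\hat p(e_j)=-\hat p(\mu)$ for all $j$. This means that all three legs are odd.

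Non-isomorphic tripods give different values of $t$. Indeed, $t$ determines $\mu$ by (a), then $\pm\hat p$, and then the labelled tree. Finally, the number of tripods is $2\binom m2$ for $N=2m+2$, and $2\binom{m+1}2$ for $N=2m+1$. In both cases this is $h$.
\end{proof}

\section{Discriminants of Cayley polynomials}\label{sec:disc}

\subsection{Caustics of flat ellipses}

Let $K$, $K'$ be the complete elliptic integrals for the squared modulus $\kappa$. The curve \eqref{eq:legendre} is uniformized by $\tilde x=\sn^2v$, with the periods $2K$, $2iK'$. The points $Q_\infty$, $Q_\lambda$ correspond to $0$, $K$. If $v$ corresponds to $Q_0$, then \eqref{eq:coordinates} becomes
\begin{equation}\label{eq:jacobi}
t=\dn^2v,\qquad \mu=\frac{\dn^2v}{\cn^2v}=1+(1-\kappa)\frac{\sn^2v}{\cn^2v}.
\end{equation}
For real $v$ this is Akhiezer's parametrization, compare \cite[\S5.3]{DR19a}. The caustic is $N$-periodic if and only if
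\begin{equation}\label{eq:v}
v=\frac{kK+2ilK'}{N},\qquad k,l\in\ZZ,\quad k\equiv N\pmod 2 .
\end{equation}

Put $q=e^{-\pi K/K'}$, $z=e^{-\pi v/K'}$, $z'=q/z$. For small $q$, the functions $2K'/\pi=1+O(q)$ and $1-\kappa=16q+O(q^2)$ are holomorphic in $q$. We also have the classical expansions
$$
\dn v=\frac{\pi}{2K'}\sum_{j\in\ZZ}\sech\frac{\pi(v-2jK)}{2K'},\qquad
\cn v=\frac{\pi}{2K'\sqrt\kappa}\sum_{j\in\ZZ}(-1)^j\sech\frac{\pi(v-2jK)}{2K'} .
$$
After division by $2\sqrt z$, the $j$-th hyperbolic secant equals $q^{|j|}/(1+zq^{2|j|})$ for $j\le0$, and $z'q^{j-1}/(1+z'q^{2j-1})$ for $j>0$. Therefore
\begin{equation}\label{eq:cusp}
t=4z\,g_1(z,z'),\qquad \mu=1+4z'g_2(z,z'),
\end{equation}
where $g_1$, $g_2$ are holomorphic near the origin and equal to $1$ there.

Denote by $\K$ the set of all integers $k$ with $0<k<N$ and $k\equiv N\pmod2$. It has $m$ elements, and their sum is $D-m$.

\begin{lemma}\label{lemma:flat}
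As $t\to0^+$, the roots of $F_N(\mu,t)$ behave as follows. For each $k\in\K$, one root tends to $-\tan^2(\pi k/2N)$, and $k$ roots satisfy
\begin{equation}\label{eq:cluster}
\frac{\mu-1}4\sim\varepsilon\Big(\frac t4\Big)^{(N-k)/k},\qquad \varepsilon^k=1,
\end{equation}
one for each $\varepsilon$. In particular, the roots of $F_N(\mu,0)$ other than $1$ are simple.
\end{lemma}

\begin{proof}
By \eqref{eq:v}, the caustics with $z=\zeta\tau^k$, $z'=\zeta^{-1}\tau^{N-k}$ are $N$-periodic whenever $\zeta^N=1$ and $\tau\ne0$ is small. Given $\varepsilon$, choose $\varepsilon_0$ with $\varepsilon_0^N=\varepsilon$, take $\zeta=\varepsilon_0^{-k}$, and replace $\tau$ by $\varepsilon_0\tau$. We get $z=\tau^k$, $z'=\varepsilon\tau^{N-k}$. For small $t>0$, the first equation in \eqref{eq:cusp} has a solution $\tau\sim(t/4)^{1/k}$, and the second one gives \eqref{eq:cluster}. These are $D-m$ distinct roots tending to $1$.

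Now let $t=0$, so that $R=s^2(s-1)$, and let $\mu=-\tan^2(\pi k/2N)$. The affine map $\ell$ taking $\mu$, $1$ to $-1$, $1$ satisfies $\ell(0)=\cos(2\pi j/N)$, with $j=(N-k)/2$. For $N=2n$, this is a critical point of $T_n$, so $T_n\circ\ell$ solves \eqref{eq:pell}. For odd $N$, it is a critical point of $T_N$ with the value $1$. Then $T_N\circ\ell+1=2(s-\mu)p^2$ and $T_N\circ\ell-1=2Rq^2$ for some polynomials $p$, $q$, which gives \eqref{eq:pell-odd}. By Lemma \ref{lemma:pell}, we have found the remaining $m$ roots.
\end{proof}

\subsection{The discriminant for an arbitrary period}

To compare with \cite{DR19a}, we return to $\lambda$, $a$, $b$. Let $\nu=N$ for odd $N$ and $\nu=N/2$ for even $N$. With $(e_1,e_2,e_3)=(0,1/a,1/b)$, the expression
$$
\F_N(\lambda,a,b)=\nu\,(ab\lambda)^DF_N(1/\lambda)
$$
is a polynomial in $\lambda$, $a$, $b$, of degree $D$ in $\lambda$.

\begin{theorem}\label{th:disc}
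For every $N\geq3$, the discriminant of $\F_N$ with respect to $\lambda$ is
$$
\mathcal D_\lambda\F_N=c_N\,(ab)^{D(D-1)+\alpha}\,(a-b)^{\alpha}\prod_{t\in\Sigma_N}(a-tb),\qquad \alpha=\frac{D(D-1)-h}{3}.
$$
The last product consists of $h$ distinct non-real linear factors, and
$$
c_N=(-1)^{m(m-1)/2}\,4^{D(D-1)-\alpha}\,\delta_N\prod_{k\in\K}k^k,\qquad
\delta_N=\begin{cases}N^{m-1},& N\text{ odd},\\ 4N^{m-2},& N\text{ even}.\end{cases}
$$
\end{theorem}

\begin{proof}
The discriminant $\mathcal D(e_1,e_2,e_3)$ of $F_N$ is a symmetric, translation invariant, homogeneous polynomial of degree $D(D-1)$. We first find the leading term of $\mathcal D(0,t,1)$ as $t\to0^+$. Write the roots as $1+4y_i$, so that $\mathcal D=4^{D(D-1)}\prod_{i<j}(y_i-y_j)^2$.

In absolute value, the pairs within the group \eqref{eq:cluster} contribute $k^k(t/4)^{(k-1)(N-k)}$. The pairs between two groups $k'<k$ contribute $(t/4)^{2k'(N-k)}$. The total exponent of $t/4$ is
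$$
\sum_{k\in\K}(N-k)\Big(k-1+2\sum_{k'\in\K,\ k'<k}k'\Big)=
\begin{cases}
\frac13(m-1)m(m+1)(m+2),& N\text{ odd},\\[2pt]
\frac13m(m+1)(m^2+3m-1),& N\text{ even}.
\end{cases}
$$
In both cases this is $\alpha$, and it is even because each $N-k$ is even.

The other $m$ numbers $y_i$ tend to $-1/x_j$, where $x_j=4\sin^2(\pi j/N)$, $1\le j\le m$. The classical formulas for Chebyshev polynomials give $\prod_jx_j=\nu$ and $\prod_{i<j}(x_i-x_j)^2=\delta_N$. So the pairs of these roots contribute $\delta_N\nu^{-2(m-1)}$, and the mixed pairs contribute $\nu^{-2(D-m)}$. By Theorem \ref{th:winding}, there are $m(m-1)/2$ pairs of conjugate roots, which determines the sign. Altogether,
$$
\mathcal D(0,t,1)\sim\nu^{2-2D}c_N\,t^\alpha .
$$

By symmetry, $\mathcal D=H\cdot\prod_{i<j}(e_i-e_j)^\alpha$, where $H$ is a symmetric, translation invariant, homogeneous polynomial of degree $D(D-1)-3\alpha=h$. By Theorem \ref{th:multiple}, $H(0,t,1)$ vanishes at the $h$ points of $\Sigma_N$, a set invariant under $t\mapsto1/t$. Hence $H(0,b,a)=\nu^{2-2D}c_N\prod_{t\in\Sigma_N}(a-tb)$. Reversing the coefficients of a polynomial does not change its discriminant, so
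$$
\mathcal D_\lambda\F_N=\big(\nu(ab)^D\big)^{2D-2}\,\mathcal D\Big(0,\frac1a,\frac1b\Big)=\nu^{2D-2}(ab)^{D(D-1)}\,\mathcal D(0,b,a).
$$
This is the required formula.
\end{proof}

\begin{example}
For $N=3,4,5,6$, the factors in front of the product over $\Sigma_N$ are
$$
2^4(ab)^2,\qquad 2^{10}(ab)^8(a-b)^2,\qquad -2^{44}\cdot3^3\cdot5\,(ab)^{38}(a-b)^8,\qquad -2^{88}(ab)^{74}(a-b)^{18},
$$
and $h=2,0,6,2$. This agrees with the four discriminants computed in \cite[Examples 6.6--6.9]{DR19a}; for $N=4$, the polynomial used there is $-\F_4/2$. For $N=7$, the factor is $-2^{184}\cdot3^3\cdot5^5\cdot7^2\,(ab)^{172}(a-b)^{40}$, and $h=12$.
\end{example}

\section{Galois groups and solutions by radicals}\label{sec:galois}

\subsection{The Galois group of all periodic caustics}

We now treat $t$ as a variable. Let $G_N$ be the monic factor of $F_N$ over $\CC(t)$ whose roots have least period $N$. The polynomial $F_N$ is the product of the $G_d$ over the divisors $d\geq3$ of $N$, and $4D$ equals $N^2-1$ or $N^2-4$. It follows that
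$$
\deg G_N=\frac{\phi_2(N)}4,\qquad \phi_2(N)=N^2\prod_{p\mid N,\ p\text{ prime}}\Big(1-\frac1{p^2}\Big).
$$
Let $\LL=\CC(\sqrt t,\sqrt{1-t})$. For an ellipse, $\sqrt t$ is the ratio of the semi-axes and $\sqrt{1-t}$ is the eccentricity.

\begin{theorem}\label{th:galois}
Over $\LL$, the polynomial $G_N$ is the product of
\begin{itemize}
\item one irreducible factor, of degree $\phi_2(N)/4$, if $N$ is odd;
\item three irreducible factors, of degree $\phi_2(N)/12$, if $N\equiv0\pmod4$;
\item six irreducible factors, of degree $\phi_2(N)/24$, if $N\equiv2\pmod4$.
\end{itemize}
For any finite set of these factors, with equal or different periods, the Galois group of their product over $\LL$ is the direct product of the full symmetric groups on their roots.
\end{theorem}

We identify Galois groups with monodromy groups, and use the following observation.

\begin{lemma}\label{lemma:arc}
Let $f$ be an irreducible polynomial over $\CC(u)$, and $S$ a finite subset of the $u$-sphere. Suppose that some root of $f$ is single-valued and meromorphic in a topological disc which contains all points of $S$ except one. Then the normal subgroup generated by the local monodromies at the points outside $S$ is transitive on the roots of $f$.
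\end{lemma}

\begin{proof}
The monodromy group permutes the orbits of that normal subgroup transitively. This action factors through the fundamental group of the complement of $S$, which is generated by loops in the disc. Those loops fix the given root, and so they fix its orbit. Hence there is only one orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:galois}]
Choose $M$ divisible by all the periods in question. In the Galois group of $F_M$ over $\CC(t)$, let $T$ be the normal subgroup generated by the local monodromies at the points $t\ne0,1,\infty$. By Theorem \ref{th:multiple}(a), each of them is either trivial or a single transposition. So $T$ is the direct product of the symmetric groups on its orbits. Since $\LL$ is unramified over these points, $T$ is contained in the Galois group over $\LL$. It is thus enough to split $G_N$ over $\LL$ into one, three, or six factors of equal degree, such that $T$ is transitive on the roots of each.

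\emph{Step 1: the factors over $\CC(t)$.} In the coordinates \eqref{eq:coordinates}, the curve $\{G_N=0\}\cap U$ is an unramified covering of the line $\kappa\ne0,1$. Its fibre consists of the points of order $N$ on \eqref{eq:legendre}, with the origin at $Q_\lambda$, taken up to sign. The monodromy of Legendre's family, together with $-1$, generates the congruence subgroup $\Gamma(2)$. The image of $\Gamma(2)$ in $\mathrm{SL}_2(\ZZ/N\ZZ)$ is the whole group for odd $N$, and the kernel of reduction modulo $2$ for even $N$. So it has one orbit on the points of order $N$ in the first case, and three orbits in the second. Thus $G_N$ is irreducible for odd $N$. For even $N$, the curve has three components $X_1$, $X_2$, $X_3$, on which $\frac N2(Q_0-Q_\lambda)$ is equivalent to
$$
Q_\infty-Q_\lambda,\qquad Q_a-Q_\lambda,\qquad Q_b-Q_\lambda
$$
respectively. Permutations of $e_1,e_2,e_3$ permute these components transitively, and they preserve the field $\LL$ and the set $\{0,1,\infty\}$ of values of $t$. So it suffices to treat $X_1$.

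\emph{Step 2: further splitting for $N=2n$ with odd $n$.} On $X_1$ we have $nQ_0\sim nQ_\infty$. The curve $y^2=(1-x/a)(1-x/b)(1-x/\lambda)$ and its point $Q_0=(0,1)$ are defined over the field $\CC(X_1)$. Hence so is a function $f_1(x)+f_2(x)y$, with polynomials $f_1$, $f_2$, whose divisor is $nQ_0-nQ_\infty$. Its norm is $Cx^n$ with $C\ne0$, which gives $f_1(a)^2=Ca^n$ and $f_1(b)^2=Cb^n$. Thus $t^n$, and with it $t$, is a square in $\CC(X_1)$. Consequently, the equation of $X_1$ splits over $\CC(\sqrt t)$ into two conjugate irreducible factors. As $T$ is normal, it suffices to prove its transitivity for one of them.

\emph{Step 3: a distinguished root.} Let $k=1$ for odd $N$, $k=2$ for $N\equiv0\pmod 4$, and $k=4$ for $N\equiv2\pmod4$. Take $v=kK/N$ and $0<\kappa<1$ in \eqref{eq:jacobi}. In each case $(N-k)/2$ is coprime to $N$. So $v-K$ has order $N$ modulo $2K$, and for even $N$ we have $\frac N2(v-K)\equiv K$. We get a path on the curve $G_N=0$, which lies on $X_1$ if $N$ is even. Along the path, $t$ stays in $(0,1)$ and goes from $1$ to $0$. The roots are simple over $(0,1)$, so the path lies on a single holomorphic branch $\mu(t)$, $0<t<1$.

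Near $\kappa=0$, both $t$ and $\mu$ are holomorphic in $\kappa$, and $t=1-\kappa\sin^2(\pi k/2N)+O(\kappa^2)$. So $\mu(t)$ is holomorphic at $t=1$, with $\mu(1)=1/\cos^2(\pi k/2N)$. Near $\kappa=1$, we use \eqref{eq:cusp} with $z'=z^{(N-k)/k}$.

If $k=1$ or $k=2$, the exponent $(N-k)/k$ is an integer, so $\mu(t)$ is holomorphic at $t=0$. Hence it is holomorphic near the whole segment $[0,1]$. Lemma \ref{lemma:arc}, with $u=t$ and $S=\{0,1,\infty\}$, gives the required transitivity.

If $k=4$, the exponent is a half-integer, so $\mu$ is holomorphic in $u=\sqrt t$ near $0\le u\le1$. Since $F_N(\mu,t)=t^DF_N(\mu/t,1/t)$, the function $t\mu(1/t)$ is a root as well. It is meromorphic in $u$ near $1\le u\le\infty$, and it equals $\mu(1)$ at $t=1$. Next, $F_N(\mu,1)=\pm F_N(1-\mu,0)$, so the non-zero roots of $F_N(\mu,1)$ are simple by Lemma \ref{lemma:flat}. Therefore the two branches coincide near $t=1$. We get a root which is meromorphic near the arc $0\le u\le\infty$. Lemma \ref{lemma:arc}, with $S=\{0,1,\infty,-1\}$, completes the proof.
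\end{proof}

\subsection{Small periods}

\begin{corollary}\label{cor:radicals}
The parameter of a caustic of least period $N$ can be expressed by radicals over $\CC(a,b)$ if and only if $N\in\{3,4,6,8,10\}$. It can be expressed by square roots if and only if $N\in\{3,4,6\}$.
\end{corollary}

\begin{proof}
The field $\LL$ is obtained from $\CC(t)$ by square roots, and $\CC(a,b)$ is a purely transcendental extension of $\CC(t)$. So the question is whether the symmetric group of an irreducible factor is solvable, respectively a $2$-group. For $N=3,4,6,8,10$, the factors have degrees $2,1,1,4,3$. For $N=5$ the degree is $6$, and for all other $N$ the bound $\phi_2(N)>\frac35N^2$ shows that it exceeds $4$.
\end{proof}

The numerical data for the first periods are as follows.
\begin{center}
\begin{tabular}{l|cccccccc}
$N$ & 3&4&5&6&7&8&9&10\\ \hline
number of roots, $D$ & 2&3&6&8&12&15&20&24\\
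non-real roots for an ellipse & 0&0&2&2&6&6&12&12\\
exceptional ratios $b/a$, $h$ & 2&0&6&2&12&6&20&12\\
exponent $\alpha$ & 0&2&8&18&40&68&120&180\\
number of factors of $G_N$ over $\LL$ & 1&3&1&6&1&3&1&6\\
degree of each factor & 2&1&6&1&12&4&18&3
\end{tabular}
\end{center}

\begin{example}
The caustics of pentagons cannot be expressed by radicals, while those of decagons are found from cubic equations. Here is such an equation. Let $E_1$, $E_2$, $E_3$ be the elementary symmetric functions of $\alpha_1=\pm1/\sqrt a$, $\alpha_2=1/\sqrt b$, $\alpha_3=1/\sqrt\lambda$, and suppose that
$$
E_1^3-4E_1E_2+4E_3=0 .
$$
Then $f(r)=(r-\alpha_1)(r-\alpha_2)(r-\alpha_3)(r+E_1/2)^2$ has no terms with $r^4$ and $r^2$, so $f(r)=rp(r^2)-C$ with $C\ne0$. Computing $-f(r)f(-r)$ in terms of $s=r^2$, we get
$$
sp^2(s)-C^2=\Big(s-\frac1a\Big)\Big(s-\frac1b\Big)\Big(s-\frac1\lambda\Big)\Big(s-\frac{E_1^2}4\Big)^2 .
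$$
Thus $\hat p=2sp^2/C^2-1$ solves \eqref{eq:pell} with $n=5$. Since $\hat p(1/\lambda)=\hat p(1/a)$, the least period is $10$ whenever $\lambda\neq a,b$.
\end{example}

\begin{remark}
Theorems \ref{th:rotation} and \ref{th:winding} hold for each individual ellipse. In Theorem \ref{th:galois} and Corollary \ref{cor:radicals}, the ratio $b/a$ is a variable. We make no claim about the Galois groups over number fields at particular algebraic values of $b/a$.
\end{remark}

\begin{thebibliography}{CDMZ22}
\addcontentsline{toc}{section}{References}

\bibitem[BM93]{BM93} W. Barth and J. Michel, \emph{Modular curves and Poncelet polygons}, Math. Ann. \textbf{295} (1993), 25--49.

\bibitem[CRR11]{CRR11} P. S. Casas and R. Ram\'irez-Ros, \emph{The frequency map for billiards inside ellipsoids}, SIAM J. Appl. Dyn. Syst. \textbf{10} (2011), 278--324.

\bibitem[CDMZ22]{CDMZ22} P. Corvaja, J. Demeio, D. Masser, and U. Zannier, \emph{On the torsion values for sections of an elliptic scheme}, J. Reine Angew. Math. \textbf{782} (2022), 1--41; arXiv:1909.01253.

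\bibitem[CZ21]{CZ21} P. Corvaja and U. Zannier, \emph{Finiteness theorems on elliptical billiards and a variant of the dynamical Mordell--Lang conjecture}, with an appendix with J. Demeio, arXiv:2103.11347.

\bibitem[DR19a]{DR19a} V. Dragovi\'c and M. Radnovi\'c, \emph{Caustics of Poncelet polygons and classical extremal polynomials}, Regul. Chaotic Dyn. \textbf{24} (2019), 1--35. Cited by the numbering of arXiv:1812.02907.

\bibitem[DR19b]{DR19b} V. Dragovi\'c and M. Radnovi\'c, \emph{Periodic ellipsoidal billiard trajectories and extremal polynomials}, Comm. Math. Phys. \textbf{372} (2019), 183--211.

\bibitem[Dui10]{Dui10} J. J. Duistermaat, \emph{Discrete integrable systems: QRT maps and elliptic surfaces}, Springer, New York, 2010.

\bibitem[Fie21]{Fie21} C. Fierobe, \emph{Complex caustics of the elliptic billiard}, Arnold Math. J. \textbf{7} (2021), 1--30; arXiv:1904.03706.

\bibitem[GH78]{GH78} P. Griffiths and J. Harris, \emph{On Cayley's explicit solution to Poncelet's porism}, Enseign. Math. \textbf{24} (1978), 31--40.

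\bibitem[Gr\"o30]{Gro30} H. Gr\"otzsch, \emph{\"Uber ein Variationsproblem der konformen Abbildung}, Ber. S\"achs. Akad. Wiss. Leipzig \textbf{82} (1930), 251--263.

\bibitem[LZ04]{LZ04} S. K. Lando and A. K. Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, Berlin, 2004.

\bibitem[Pak98]{Pak98} F. Pakovich, \emph{Combinatoire des arbres planaires et arithm\'etique des courbes hyperelliptiques}, Ann. Inst. Fourier \textbf{48} (1998), 323--351.

\bibitem[Sch14]{Sch14} K. Schiefermayr, \emph{The P\'olya--Chebotarev problem and inverse polynomial images}, Acta Math. Hungar. \textbf{142} (2014), 80--94; arXiv:1306.6170.

\bibitem[UU21]{UU21} D. Ulmer and G. Urz\'ua, \emph{Bounding tangencies of sections on elliptic surfaces}, Int. Math. Res. Not. IMRN (2021); arXiv:2002.01906.

\bibitem[UV25]{UV25} D. Ulmer and J. F. Voloch, \emph{New unlikely intersections on elliptic surfaces}, arXiv:2508.06680.

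\end{thebibliography}

\end{document}
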